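# A short proof of the Chen–Hu theorems on the Stratonovich hyperbolic Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the wave equation with a time-independent Gaussian potential in dimensions $d\le3$, the theorems of Chen and Hu identify Dalang's condition as the criterion for Stratonovich solvability and give the exact moment asymptotics. We give a short, self-contained proof of both. Solvability follows from one resolvent estimate. The long-time and high-moment asymptotics are two cases of a single limit. We obtain it from a Gaussian average in time, which turns the wave equation into the heat equation. The Brownian exponential moment that arises is evaluated by expanding a square and using the Markov property. No large deviation theorem is used.

## 1. Introduction

### 1.1 Setting and statements

Let $d\in\{1,2,3\}$ and consider
$$\partial_t^2u=\Delta u+\dot W(x)\,u,\qquad u(0,\cdot)=1,\quad \partial_tu(0,\cdot)=0. \tag{1.1}$$
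The noise $\dot W$ is centered Gaussian with covariance $\gamma(x-y)$. Here $\gamma(x)=\int e^{i\xi\cdot x}\mu(d\xi)$ is nonnegative and may be a measure, and $\mu$ is a positive tempered measure. We exclude the trivial case $\gamma=0$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\hat g(\xi)=\int e^{i\xi\cdot x}g(x)\,dx$.

Let $\rho_\varepsilon$ be the $N(0,\varepsilon I)$ density and $\dot W_\varepsilon=\rho_\varepsilon*\dot W$. Then
$$\mathbb E\,\dot W_\varepsilon(x)\dot W_\delta(y)=(\gamma*\rho_{\varepsilon+\delta})(x-y)=\int e^{i\xi\cdot(x-y)-(\varepsilon+\delta)|\xi|^2/2}\mu(d\xi)\ \ge0 .$$
Wick's formula therefore gives the following property.

**(P)** Every product $\prod_k\dot W_{\varepsilon_k}(x_k)$ has nonnegative expectation.

For $d\le3$ the wave kernel $G_t(dy)$ is a positive symmetric measure with Fourier transform $\sin(t|\xi|)/|\xi|$. Put
$$J_\delta F(t,x)=\int_0^t\!\!\int F(t-r,x+y)\,\dot W_\delta(x+y)\,G_r(dy)\,dr .$$
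As in [CH], $u$ is a *mild solution* if $u(t,x)=1+\lim_{\delta\to0}J_\delta u(t,x)$ in $L^2(\Omega)$ for every $(t,x)$.

Let $\Gamma_n(dt,d\mathbf x)$ be the image of $\prod_{k=1}^nG_{r_k}(dy_k)\,dr_k$ under the map $t=r_1+\dots+r_n$, $x_k=y_1+\dots+y_k$. For $\varepsilon\in(0,\infty)^n$ put
$$S_n^\varepsilon(t,x)=\int_{t'\le t}\ \prod_{k=1}^n\dot W_{\varepsilon_k}(x+x_k)\ \Gamma_n(dt',d\mathbf x).$$
The multiple Stratonovich integral $S_n(t,x)$, written $S_n(g_n(\cdot,t,x))$ in [CH], is the $L^2$ limit of $S_n^\varepsilon(t,x)$ as $\varepsilon_1=\dots=\varepsilon_n\to0$. The *Stratonovich expansion* is $u=\sum_{n\ge0}S_n$, with $S_0=1$.

**Theorem A** ([CH, Theorem 1.1]).

(i) *Assume Dalang's condition*
$$\int\frac{\mu(d\xi)}{1+|\xi|^2}<\infty. \tag{1.2}$$
*Then every $S_n$ exists, the series $u=\sum_nS_n$ converges in $L^p(\Omega)$ for all $p<\infty$, and $u$ is a mild solution of (1.1).*

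(ii) *If (1.1) has a square integrable solution that admits the Stratonovich expansion for some $t>0$, then (1.2) holds.*

For the second theorem assume that
$$\gamma(ax)=a^{-\alpha}\gamma(x)\quad(a>0),\qquad\text{with }0<\alpha<2 . \tag{1.3}$$
This covers both cases of [CH], namely $0<\alpha<2\wedge d$ and $\alpha=d=1$. It is equivalent to $\mu(a\,\cdot)=a^\alpha\mu(\cdot)$, and so it implies (1.2). Let $\mathcal F=\{g\in W^{1,2}(\mathbb R^d):\int g^2=1\}$, and define
$$\mathcal M=\sup_{g\in\mathcal F}\Big\{\Big(\iint\gamma(x-y)g^2(x)g^2(y)\,dx\,dy\Big)^{1/2}-\int|\nabla g|^2\Big\},$$
$$\beta=\frac{4-\alpha}{3-\alpha}\in(1,2),\qquad c=\frac{3-\alpha}2\Big(\frac{2\mathcal M^{1/2}}{4-\alpha}\Big)^{\beta}.$$

**Theorem B.** *Assume (1.3) and let $u$ be the solution of Theorem A. For integers $p\ge1$ and real $t>0$,*
$$\frac{\log\mathbb E\,u^p(t,x)}{(pt)^\beta}\longrightarrow c\qquad\text{as }pt^{4-\alpha}\to\infty. \tag{1.4}$$
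*Consequently the two limits of [CH, Theorem 1.2] hold:*
$$\lim_{t\to\infty}t^{-\beta}\log\mathbb E\,u^p(t,x)=c\,p^\beta\qquad(p=1,2,\dots), \tag{1.5}$$
$$\lim_{p\to\infty}p^{-\beta}\log\mathbb E|u(t,x)|^p=c\,t^\beta\qquad(t>0,\ p\text{ real}). \tag{1.6}$$

### 1.2 Previous work

Balan [B] proved existence for $d\le2$ when $\int(1+|\xi|^2)^{-1/2}\mu(d\xi)<\infty$. Theorem A and the limits (1.5) and (1.6) are due to Chen and Hu [CH].

Their proof imports two substantial results. One is Chen's large deviation theorem for self-intersection local times [C], which they use for both existence and the upper bounds. The other is the variational analysis of Bass, Chen and Rosen [BCR], used for the lower bounds. The proof also uses the Hu–Meyer formula, hypercontractivity, sharp asymptotics of the coefficients of the moment series, a Gärtner–Ellis argument, and a separate count of pairings for (1.6).

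Guo, Song and Wu [GSW] extend the Laplace transform method to fractional equations. They point out that a Lagrange multiplier step in [CH, Lemma 5.1] is not justified, which leaves a gap in the lower bound of (1.5). Using a Stratonovich hypercontractivity inequality and a further Laplace transform, they prove (1.6) and the long-time limits of $\mathbb Eu$ and of $\mathbb E|u|^p$ for real $p\ge2$. For these results they also assume that $\alpha<d$ and that $\gamma=K*K$ with $K\ge0$.

Joint limits like (1.4) are known for the Skorohod equation [BCC, WXZ].

### 1.3 What is new

The contribution is a proof in which the machinery above is replaced by three short arguments.

1. **One resolvent estimate** (Lemma 1) removes the mollifiers, sums the series in every $L^p$, and supplies all the exponential integrability needed later.
2. **An elementary proof of the sharp Brownian exponential moment** (Proposition 4) replaces the imported large deviation results. It needs no compactness argument and no factorization of $\gamma$.
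3. **One Gaussian average in time** (Sections 3 and 5) gives both bounds in both regimes, with no coefficient asymptotics.

Beyond basic measure theory and Fourier analysis, we use only Wick's formula, Lévy's continuity theorem, and the textbook facts about bounded potentials stated in Section 4.

The proof also yields the joint limit (1.4). It covers the signed moments $\mathbb Eu^p$ for $p=3,5,\dots$, where I know of no earlier proof that avoids the step questioned in [GSW]. Since $u$ need not be nonnegative, this case does not follow from a lower bound on $\mathbb E|u|^p$. The extensions in [GSW] to fractional equations and to $\mathbb E|u|^p$ for fixed real $p$ are not treated here.

Several ideas are borrowed. The use of (P), the link to Brownian motion, the use of a continuity theorem to remove the mollifiers, the concentration of the time variables, and the proof of Theorem A(ii) all come from [CH]. The Gaussian average is the classical wave-to-heat transmutation formula; see for example [K]. Inequality (4.5) is essentially the regret bound for "follow the leader" with square loss [CL, Chapter 3].

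## 2. Proof of Theorem A

Assume (1.2) until the proof of part (ii). For $\lambda>0$ put
$$D(\lambda)=\int\frac{\mu(d\xi)}{\lambda^2+|\xi|^2}.$$
Then $D(\lambda)\to0$ as $\lambda\to\infty$. Since $\gamma\ge0$, the quantity
$$\int e^{-s|\xi+\eta|^2}\mu(d\xi)=\int e^{i\eta\cdot x}\rho_{2s}(x)\,\gamma(dx)$$
is largest at $\eta=0$. Integrating against $e^{-\lambda^2s}ds$ gives the standard inequality
$$\int\frac{\mu(d\xi)}{\lambda^2+|\xi+\eta|^2}\le D(\lambda)\qquad(\eta\in\mathbb R^d). \tag{2.1}$$

For $\operatorname{Re}z>0$ we have $\int_0^\infty e^{-zr}a^{-1}\sin(ra)\,dr=(z^2+a^2)^{-1}$. Hence
$$\int e^{-zt+i\sum_k\xi_k\cdot x_k}\,\Gamma_n(dt,d\mathbf x)=\prod_{k=1}^n\frac1{z^2+|\xi_k+\dots+\xi_n|^2}. \tag{2.2}$$

Fix $n\ge1$ and an even $p\ge2$. Put
$$X^\varepsilon(z)=\int e^{-zt}\prod_{k=1}^n\dot W_{\varepsilon_k}(x_k)\,\Gamma_n(dt,d\mathbf x).$$
Take $\boldsymbol\varepsilon=(\varepsilon^1,\dots,\varepsilon^p)$ with $\varepsilon^j=(\varepsilon_{j1},\dots,\varepsilon_{jn})$, and order the $np$ indices $(j,k)$ lexicographically. By Wick's formula and (2.2), the function $\Phi_{\boldsymbol\varepsilon}(z_1,\dots,z_p)=\mathbb E\prod_jX^{\varepsilon^j}(z_j)$ equals
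$$\sum_\pi\int\prod_{j,k}\frac1{z_j^2+|\xi_{jk}+\dots+\xi_{jn}|^2}\prod_{\{a<b\}\in\pi}e^{-(\varepsilon_a+\varepsilon_b)|\xi_b|^2/2}\mu(d\xi_b). \tag{2.3}$$
Here $\pi$ runs over the pairings of the indices, and $\xi_a=-\xi_b$ for each pair $\{a<b\}$.

**Lemma 1.** *For even $p$, all $\lambda>0$ and all $\varepsilon\in(0,\infty)^n$,*
$$\|X^\varepsilon(\lambda)\|_p\le\Big(\frac{npD(\lambda)}{\lambda^2}\Big)^{n/2},\qquad 
\|S_n^\varepsilon(t,x)\|_p\le a_{n,p}(t):=e^{t\sqrt n}\big(pD(\sqrt n)\big)^{n/2}.$$
*Moreover $\sum_na_{n,p}(t)<\infty$.*

*Proof.* Take all $z_j=\lambda$ in (2.3), fix $\pi$, and drop the exponentials. In each pair, bound the resolvent factor of the earlier index by $\lambda^{-2}$.

Let $b_1<\dots<b_{np/2}$ be the later indices of the pairs. Every index after $b_i$ belongs to the pair of some $b_l$ with $l>i$. So the factor of $b_i$ has the form $(\lambda^2+|\xi_{b_i}+\eta_i|^2)^{-1}$, where $\eta_i$ depends only on the $\xi_{b_l}$ with $l>i$.

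Integrate $\xi_{b_1},\xi_{b_2},\dots$ in this order, using (2.1) each time. The term of $\pi$ is then at most $(D(\lambda)/\lambda^2)^{np/2}$. There are at most $(np)^{np/2}$ pairings, which proves the first bound.

By stationarity, (P) and the inequality $\mathbf 1_{\{t'\le t\}}\le e^{\lambda(t-t')}$,
$$\mathbb E\,S_n^\varepsilon(t,x)^p\le e^{p\lambda t}\,\mathbb E\,X^\varepsilon(\lambda)^p.$$
Taking $\lambda=\sqrt n$ gives the second bound. Finally $a_{n,p}(t)^{1/n}\to0$, because $D(\sqrt n)\to0$. ∎

**Lemma 2.** *As $\varepsilon\to0$ in $(0,\infty)^n$, $S_n^\varepsilon(t,x)$ converges in $L^p(\Omega)$ for every $p<\infty$.*

*Proof.* By Lemma 1 and interpolation it suffices to treat $L^2$. By the Cauchy criterion it then suffices to show that $\mathbb E\,S_n^\varepsilon(t,x)S_n^{\varepsilon'}(t,x)$ has a limit as $\boldsymbol\varepsilon=(\varepsilon,\varepsilon')\to0$.

Let $\nu_{\boldsymbol\varepsilon}$ be the $(t_1,t_2)$-marginal of
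$$e^{-t_1-t_2}\,\mathbb E\Big[\prod_k\dot W_{\varepsilon_k}(x_k)\dot W_{\varepsilon'_k}(x'_k)\Big]\,\Gamma_n(dt_1,d\mathbf x)\,\Gamma_n(dt_2,d\mathbf x').$$
It is a finite measure, and it is positive by (P). Its Fourier transform is $\Phi_{\boldsymbol\varepsilon}(z,z')$ restricted to $\operatorname{Re}z=\operatorname{Re}z'=1$. Also
$$\mathbb E\,S_n^\varepsilon(t,x)S_n^{\varepsilon'}(t,x)=\int_{[0,t]^2}e^{t_1+t_2}\,d\nu_{\boldsymbol\varepsilon}. \tag{2.4}$$

Let $\Phi_0$ denote (2.3) with $p=2$ and $\boldsymbol\varepsilon=0$. Cauchy–Schwarz, Lemma 1 and monotone convergence give
$$(\lambda\lambda')^n\,\Phi_0(\lambda,\lambda')\le(2n)^n\big(D(\lambda)D(\lambda')\big)^{n/2}\qquad(\lambda,\lambda'>0).$$
For $\operatorname{Re}z=1$ and real $a$,
$$|z^2+a^2|\ge|z|\operatorname{Re}(z+a^2/z)=\frac{|z|^2+a^2}{|z|}.$$
So the integrands of $\Phi_{\boldsymbol\varepsilon}(z,z')$ are dominated by $|zz'|^n$ times those of $\Phi_0(|z|,|z'|)$, which in turn are at most those of $\Phi_0(1,1)$. By dominated convergence, $\Phi_{\boldsymbol\varepsilon}(z,z')\to\Phi_0(z,z')$ and the limit is continuous. Moreover
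$$|\Phi_0(z,z')|\le(2n)^n\big(D(|z|)D(|z'|)\big)^{n/2}. \tag{2.5}$$

By Lévy's theorem, $\nu_{\boldsymbol\varepsilon}$ converges weakly to a finite measure $\nu$. By (2.5), the Fourier transforms of both marginals of $\nu$ vanish at infinity, so these marginals have no atoms. Thus $\nu$ does not charge the boundary of $[0,t]^2$, and (2.4) converges. ∎

*Proof of Theorem A(i).* By the two lemmas, $S_n$ exists and $\|S_n(t,x)\|_p\le a_{n,p}(t)$. Hence $u=\sum_nS_n$ converges in every $L^p$, uniformly in $x$ and in bounded $t$. As limits in probability of jointly measurable fields, $S_n$ and $u$ have jointly measurable versions, which we use.

By definition $J_\delta S_n^\varepsilon=S_{n+1}^{(\delta,\varepsilon)}$. By Cauchy–Schwarz,
$$\|J_\delta F(t,x)\|_1\le\|\dot W_\delta(0)\|_2\int_0^t\!\!\int\|F(t-r,x+y)\|_2\,G_r(dy)\,dr.$$
So the integral $J_\delta u$ converges absolutely almost surely. At each $(t,x)$, dominated convergence gives
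$$J_\delta u=\sum_{n\ge0}J_\delta S_n,\qquad J_\delta S_n=\lim_{\varepsilon\to0}S_{n+1}^{(\delta,\varepsilon)}\qquad\text{in }L^1(\Omega).$$
By Fatou's lemma,
$$\|J_\delta u-(u-1)\|_2\le\sum_{n\ge0}\ \liminf_{\varepsilon\to0}\big\|S_{n+1}^{(\delta,\varepsilon)}-S_{n+1}\big\|_2 .$$
The $n$th term is at most $2a_{n+1,2}(t)$, and it tends to $0$ as $\delta\to0$ by Lemma 2. So the sum tends to $0$. ∎

*Proof of Theorem A(ii).* If the expansion exists at $(t,x)$, then $S_2^{(\varepsilon,\varepsilon)}(t,x)$ converges in $L^2$. Its mean therefore stays bounded as $\varepsilon\to0$. That mean is $\int e^{-\varepsilon|\xi|^2}w(|\xi|)\,\mu(d\xi)$, where
$$w(a)=\iint_{r_1,r_2\ge0,\ r_1+r_2\le t}r_1\frac{\sin(r_2a)}a\,dr_1dr_2=\frac1{a^2}\Big(\frac{t^2}2-\frac{1-\cos ta}{a^2}\Big)\ge0 .$$
Monotone convergence gives $\int w(|\xi|)\,\mu(d\xi)<\infty$. Since $w(a)\sim t^2/(2a^2)$ as $a\to\infty$ and $\mu$ is locally finite, (1.2) follows. ∎

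## 3. From the wave equation to Brownian motion

Assume (1.2). For an integer $p\ge1$ put
$$m(t_1,\dots,t_p)=\mathbb E\prod_{j=1}^pu(t_j,0)=\sum_{n_1,\dots,n_p}\mathbb E\prod_{j=1}^pS_{n_j}(t_j,0).$$
By (P) and Lemma 2, each term is nonnegative and nondecreasing in each $t_j$, and it vanishes when $\sum_jn_j$ is odd. In particular,
$$m\text{ is nonnegative and nondecreasing in each variable.} \tag{3.1}$$

Let $B,B^1,B^2,\dots$ be independent Brownian motions with generator $\Delta$, started at $0$ and independent of the noise. We write $\mathbf P$ and $\mathbf E$ for their probability and expectation. Regard $H=L^2(\mu;\mathbb C)$ as a real Hilbert space, with $\langle f,h\rangle=\operatorname{Re}\int\bar fh\,d\mu$ and norm $\|\cdot\|$. Put
$$L_s(\xi)=\int_0^se^{i\xi\cdot B_r}\,dr,\qquad \phi_s(t)=\frac{e^{-t^2/(4s)}}{\sqrt{\pi s}}\quad(t\ge0),$$
and define $L^j_s$ from $B^j$ in the same way. Note that $\phi_s$ is the density of $\sqrt{2s}\,|N|$, where $N$ is standard normal.

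**Lemma 3.** *For all $s_1,\dots,s_p>0$,*
$$\int_{\mathbb R_+^p}m(t_1,\dots,t_p)\prod_j\phi_{s_j}(t_j)\,dt_j=\mathbf E\exp\Big(\frac12\Big\|\sum_jL^j_{s_j}\Big\|^2\Big). \tag{3.2}$$
*Moreover $\mathbf Ee^{\theta\|L_s\|^2}<\infty$ for all $\theta,s>0$.*

*Proof.* We claim that, as measures on $(\mathbb R^d)^n$,
$$\int_0^\infty\Gamma_n([0,t]\times\cdot\,)\,\phi_s(t)\,dt=\int_{0<r_1<\dots<r_n<s}\mathbf P\big((B_{r_1},\dots,B_{r_n})\in\cdot\,\big)\,d\mathbf r .$$
Both sides have mass $s^n/n!$, and their Fourier transforms are continuous in $s$. Integrate these transforms against $\lambda^2e^{-\lambda^2s}ds$. On the left, the identity $\int_0^\infty\lambda^2e^{-\lambda^2s}\phi_s(t)\,ds=\lambda e^{-\lambda t}$ gives the left side of (2.2) with $z=\lambda$. On the right, independence of increments gives the right side of (2.2). Uniqueness of Laplace transforms proves the claim.

With all mollification parameters equal to $\varepsilon$, the claim yields
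$$\int_0^\infty S_n^\varepsilon(t,0)\,\phi_s(t)\,dt=\frac1{n!}\,\mathbf E\Big(\int_0^s\dot W_\varepsilon(B_r)\,dr\Big)^n .$$
Multiply $p$ such identities, sum over $n_1+\dots+n_p=2n$ by the multinomial theorem, and apply $\mathbb E$. Given the paths, $\sum_j\int_0^{s_j}\dot W_\varepsilon(B^j_r)\,dr$ is centered Gaussian. Its variance is $\int|\sum_jL^j_{s_j}(\xi)|^2e^{-\varepsilon|\xi|^2}\mu(d\xi)$.

Now let $\varepsilon\to0$. On the left use Lemmas 1 and 2 and dominated convergence, and on the right use monotone convergence. This gives
$$\sum_{n_1+\dots+n_p=2n}\int_{\mathbb R_+^p}\mathbb E\Big[\prod_jS_{n_j}(t_j,0)\Big]\prod_j\phi_{s_j}(t_j)\,dt_j=\frac{\mathbf E\|\sum_jL^j_{s_j}\|^{2n}}{2^nn!}. \tag{3.3}$$
All terms are nonnegative, so summing over $n$ proves (3.2).

For $p=1$, (3.3) and Lemma 1 give
$$\frac{\mathbf E\|L_s\|^{2n}}{2^nn!}\le\int_0^\infty a_{2n,2}(t)\,\phi_s(t)\,dt\le2\big(2e^{2s}D(\sqrt{2n})\big)^n .$$
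Since $D(\sqrt{2n})\to0$, the power series of $\mathbf Ee^{\theta\|L_s\|^2}$ converges for every $\theta$. ∎

## 4. The Brownian exponential moment

From now on assume (1.3). Brownian scaling gives
$$\Big\|\sum_jL^j_{as_j}\Big\|^2\overset{\rm law}=a^{(4-\alpha)/2}\Big\|\sum_jL^j_{s_j}\Big\|^2\qquad(a>0). \tag{4.1}$$

We use three textbook facts about a bounded continuous real potential $V$.

- *Feynman–Kac formula:* $e^{s(\Delta+V)}\psi(x)=\mathbf E\big[e^{\int_0^sV(x+B_r)dr}\psi(x+B_s)\big]$.
- *Spectral theorem:* the norm of this operator on $L^2(\mathbb R^d)$ is $\exp\big(s\sup_{g\in\mathcal F}\int(Vg^2-|\nabla g|^2)\big)$.
- *Schur's test:* since the kernel is symmetric and nonnegative, this norm is at most $\sup_x\mathbf Ee^{\int_0^sV(x+B_r)dr}$.

Let $e_x(\xi)=e^{i\xi\cdot x}$. Multiplication by $e_x$ is an isometry of $H$. Let $H_c$ be the dense subspace of compactly supported elements of $H$. For $f\in H_c$, the potential $V_f(x)=\operatorname{Re}\int\bar fe_x\,d\mu$ is bounded and continuous, and
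$$\int_0^sV_f(x+B_r)\,dr=\langle e_{-x}f,L_s\rangle,\qquad \int V_f\,g^2=\langle f,\widehat{g^2}\rangle .$$
Define
$$\Lambda(s)=\sup_{f\in H_c,\ g\in\mathcal F}\Big\{s\int\big(V_f\,g^2-|\nabla g|^2\big)-\tfrac12\|f\|^2\Big\},\qquad A(s)=\mathbf Ee^{\|L_s\|^2/2}.$$
The three facts and the inequality $\langle f,h\rangle-\frac12\|f\|^2\le\frac12\|h\|^2$ give
$$e^{\Lambda(s)}\le\sup_{f\in H}\mathbf E\,e^{\langle f,L_s\rangle-\|f\|^2/2}\le A(s)<\infty. \tag{4.2}$$

We now compute $\Lambda$. By Parseval's identity, $\mathcal M=\sup_{g\in\mathcal F}\{\|\widehat{g^2}\|-\int|\nabla g|^2\}$. The dilation $g\mapsto\ell^{d/2}g(\ell\,\cdot)$ multiplies the two terms by $\ell^{\alpha/2}$ and $\ell^2$ respectively. Taking $\ell$ small shows that $\mathcal M>0$. Taking $\ell=a^{2/(4-\alpha)}$ shows that
$$\sup_{g\in\mathcal F}\Big\{a\|\widehat{g^2}\|-\int|\nabla g|^2\Big\}=\mathcal Ma^{4/(4-\alpha)}.$$
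In the definition of $\Lambda$, maximize first over $\|f\|=a$. This gives
$$\Lambda(s)=\sup_{a>0}\big\{s\mathcal Ma^{4/(4-\alpha)}-\tfrac12a^2\big\}=\Lambda(1)\,s^q,\qquad q=\frac{4-\alpha}{2-\alpha}. \tag{4.3}$$
In particular $\mathcal M<\infty$, by (4.2).

The next statement is known; see [C]. We prove it directly. The idea is that on each time block, the quadratic functional $\|L\|^2$ is almost a linear functional whose coefficient depends only on the past.

**Proposition 4.** *$\log A(s)\sim\Lambda(s)$ as $s\to\infty$.*

*Proof.* By (4.1), $A$ is increasing, and $A(s)=\mathbf Ee^{\|L_T\|^2/(2T)}$ with $T=s^q$. In view of (4.2) and (4.3), it remains to show that
$$\limsup_{T\to\infty}\frac1T\log\mathbf Ee^{\|L_T\|^2/(2T)}\le\Lambda(1). \tag{4.4}$$
For an integer $\tau\ge1$ put
$$K(\tau)=\sup_{f\in H}\mathbf E\exp\big(\langle f,L_\tau\rangle-\tfrac\tau2\|f\|^2\big).$$

*Step 1: the left side of (4.4) is at most $\tau^{-1}\log K(\tau)$.*

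Let $F_0=0$ and $F_k=\|L_{k\tau}\|^2/(2k\tau)$. Fix $k\ge1$, and put
$$f=\frac{L_{(k-1)\tau}}{k\tau},\qquad h=L_{k\tau}-L_{(k-1)\tau}.$$
Then $F_k=\frac{k\tau}2\|f\|^2+\langle f,h\rangle+\frac{\|h\|^2}{2k\tau}$. Also $F_{k-1}\ge\frac{(k+1)\tau}2\|f\|^2$, because $k^2\ge(k-1)(k+1)$. Hence
$$F_k-F_{k-1}\le Y+\frac{\|h\|^2}{2k\tau},\qquad\text{where}\quad Y=\langle f,h\rangle-\frac\tau2\|f\|^2\le\frac{\|h\|^2}{2\tau}. \tag{4.5}$$
It follows that
$$e^{F_k-F_{k-1}}\le e^Y+e^{\|h\|^2/(2\tau)}\big(e^{\|h\|^2/(2k\tau)}-1\big).$$

Condition on the path up to time $(k-1)\tau$. Then $f$ and $x=B_{(k-1)\tau}$ are fixed, and $h=e_xL'_\tau$ for an independent copy $L'$ of $L$. Since $\langle f,h\rangle=\langle e_{-x}f,L_\tau'\rangle$, the conditional expectation of $e^{F_k-F_{k-1}}$ is at most $K(\tau)+\delta_k$, where
$$\delta_k=\mathbf E\big[e^{F_1}(e^{F_1/k}-1)\big].$$
By Lemma 3, $\mathbf Ee^{2F_1}<\infty$. So each $\delta_k$ is finite, and $\delta_k\to0$ by dominated convergence.

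Iterating gives $\mathbf Ee^{F_k}\le\prod_{j\le k}(K(\tau)+\delta_j)$, and therefore $\limsup_k k^{-1}\log\mathbf Ee^{F_k}\le\log K(\tau)$. Monotonicity of $A$ handles the values of $T$ between multiples of $\tau$.

*Step 2: $K(\tau)\le C\tau^de^{\tau\Lambda(1)}$, with $C$ independent of $\tau$.*

By Fatou's lemma it suffices to consider $f\in H_c$. Put $V=V_f-\frac12\|f\|^2$. We must bound $\mathbf Ee^{\int_0^\tau V(B_r)dr}$.

By the definition of $\Lambda(1)$, the operator $e^{s(\Delta+V)}$ has norm at most $e^{s\Lambda(1)}$ on $L^2(\mathbb R^d)$. Also
$$2\int_{k-1}^kV(B_r)\,dr\le\|L_k-L_{k-1}\|^2\qquad(k=1,2,\dots),$$
and the right sides are i.i.d. Let $C_0=\mathbf Ee^{\|L_1\|^2}<\infty$. By Cauchy–Schwarz,
$$\mathbf E\big[e^{\int_0^\tau V(B_r)dr};\,|B_\tau|>\tau^2\big]\le C_0^{\tau/2}\,\mathbf P(|B_1|>\tau^{3/2})^{1/2},$$
which is bounded in $\tau$.

For the remaining part put $\psi=e^{(\tau-1)(\Delta+V)}\mathbf 1_{\{|x|\le\tau^2\}}$. The density of $B_1$ is at most $1$. So the Markov property and Cauchy–Schwarz give
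$$\mathbf E\big[e^{\int_0^\tau V(B_r)dr};\,|B_\tau|\le\tau^2\big]=\mathbf E\big[e^{\int_0^1V(B_r)dr}\psi(B_1)\big]\le C_0^{1/2}\|\psi\|_{L^2(\mathbb R^d)}\le C\tau^de^{\tau\Lambda(1)} .$$
Both bounds are uniform in $f$, which proves Step 2.

Combining the two steps and letting $\tau\to\infty$ proves (4.4). ∎

## 5. Proof of Theorem B

By stationarity take $x=0$. For an integer $p\ge1$ put $U(r)=u(p^{-1/(4-\alpha)}r,0)$. If $r=p^{1/(4-\alpha)}t$, then $pr^\beta=(pt)^\beta$. So (1.4) says that
$$\frac1p\log\mathbb E\,U(r)^p\sim cr^\beta\qquad\text{as }r\to\infty,\text{ uniformly in }p .$$

### 5.1 Bounds for the Gaussian average

Let $\tilde m(r_1,\dots,r_p)=\mathbb E\prod_jU(r_j)$. By (3.2) and (4.1),
$$Z(s_1,\dots,s_p):=\int_{\mathbb R_+^p}\tilde m(y_1,\dots,y_p)\prod_j\phi_{s_j}(y_j)\,dy_j=\mathbf E\exp\Big(\frac1{2p}\Big\|\sum_jL^j_{s_j}\Big\|^2\Big).$$
For any $f,h_1,\dots,h_p\in H$,
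$$\sum_j\big(\langle f,h_j\rangle-\tfrac12\|f\|^2\big)\le\frac1{2p}\Big\|\sum_jh_j\Big\|^2\le\frac12\sum_j\|h_j\|^2 .$$
Independence and (4.2) therefore give
$$Z(s,\dots,s)\ge e^{p\Lambda(s)},\qquad Z(s_1,\dots,s_p)\le\prod_jA(s_j). \tag{5.1}$$

Next we match $s$ to $r$. By calculus,
$$cy^\beta=\sup_{a>0}\big\{y\mathcal M^{1/2}a^{2/(4-\alpha)}-\tfrac12a^2\big\}.$$
Exchanging the suprema over $a$ and $y$ and using (4.3), we get $\sup_{y>0}\{cy^\beta-y^2/(4s)\}=\Lambda(s)$. Put
$$s(r)=\frac{r^{2-\beta}}{2c\beta},\qquad R=cr^\beta,\qquad \chi(w)=w^\beta-\frac\beta2w^2 .$$
For $y=rw$ we have $cy^\beta-y^2/(4s(r))=R\chi(w)$. Since $\beta<2$, the function $\chi$ has its unique maximum at $w=1$, and $s(r)$ increases to infinity with $r$. Thus
$$\Lambda(s(r))=\chi(1)R=\Big(1-\frac\beta2\Big)R,\qquad \int_{wr}^\infty\phi_{s(r)}=\mathbf P(N^2\ge w^2\beta R). \tag{5.2}$$

### 5.2 Upper bound

Restrict the integral defining $Z(s(r_1),\dots,s(r_p))$ to $\prod_j[r_j,\infty)$. By (3.1) and (5.1),
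$$\tilde m(r_1,\dots,r_p)\le\prod_jb(r_j),\qquad b(r):=\frac{A(s(r))}{\mathbf P(N^2\ge\beta cr^\beta)}. \tag{5.3}$$
The function $b$ is increasing and does not depend on $p$. Proposition 4, (5.2) and the Gaussian tail asymptotics give $\log b(r)\sim cr^\beta$. Since $\mathbb EU(r)^p\le b(r)^p$, the upper bound holds uniformly in $p$.

### 5.3 Lower bound

Fix $\delta\in(0,1)$, and put $s=s(r)$ and $I=[(1-\delta)r,(1+\delta)r]$. We show that (5.3) forces the integral $Z(s,\dots,s)$ to concentrate on $I^p$.

For each $\eta>0$ there is $C_\eta$ with $b(y)\le C_\eta e^{(1+\eta)cy^\beta}$ for all $y>0$. So for a Borel set $E\subset(0,\infty)$,
$$\int_{rE}b\,\phi_s\le C'_\eta\sqrt R\int_Ee^{R(\chi(w)+\eta w^\beta)}\,dw .$$
Let $r\to\infty$ and then $\eta\to0$. Since $\beta<2$, we obtain
$$\limsup_{r\to\infty}\frac1R\log\int_{rE}b\,\phi_s\le\sup_E\chi.$$
Hence there is $\zeta=\zeta(\delta)>0$ such that, for large $r$,
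$$Q:=\int_0^\infty b\,\phi_s\le e^{(\chi(1)+o(1))R},\qquad Q':=\int_{\mathbb R_+\setminus I}b\,\phi_s\le e^{(\chi(1)-\zeta)R}. \tag{5.4}$$
Neither $Q$ nor $Q'$ depends on $p$.

Let $Z_I$ be the part of the integral $Z(s,\dots,s)$ over $I^p$. We claim that
$$Z_I^{1/p}\ge\tfrac12e^{\chi(1)R}\qquad\text{for }r\ge r_0(\delta,p), \tag{5.5}$$
and that $r_0$ can be taken the same for all even $p$.

*Any fixed $p$.* Outside $I^p$, some coordinate lies outside $I$. So (5.1)–(5.4) give
$$Z_I\ge e^{p\chi(1)R}-p\,Q'Q^{p-1}=(1-o(1))\,e^{p\chi(1)R}.$$

*All even $p$ at once.* Here $\|U(y)\|_p\le b(y)$ by (5.3). Minkowski's inequality, (5.1) and (5.2) give
$$Z_I^{1/p}=\Big\|\int_IU\phi_s\Big\|_p\ge\Big\|\int_0^\infty U\phi_s\Big\|_p-Q'\ge e^{\chi(1)R}-Q'.$$
Together with (5.4), this proves the claim.

On the other hand, (3.1), (5.2) and the bound $\mathbf P(N^2\ge v)\le e^{-v/2}$ give
$$Z_I\le\mathbb E\,U((1+\delta)r)^p\ e^{-p(1-\delta)^2\beta R/2}.$$
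Comparing this with (5.5), we find that for $r\ge r_0$,
$$\frac1p\log\mathbb E\,U((1+\delta)r)^p\ge\Big(1-\frac\beta2+\frac\beta2(1-\delta)^2\Big)cr^\beta-\log2 .$$
Let $r\to\infty$ and then $\delta\to0$. This proves the lower bound for each fixed $p$, and uniformly over even $p$.

### 5.4 Conclusion

We have proved (1.5), and also (1.6) along even integers. Since $\|u(t,x)\|_p$ is nondecreasing in $p$, (1.6) follows for real $p$.

For (1.4), only the lower bound for large odd $p$ remains. Since $u(0,0)=1$, (3.1) gives
$$\mathbb E\,u^p(t,0)=m(t,\dots,t)\ge m(t,\dots,t,0)=\mathbb E\,u^{p-1}(t,0).$$
As $((p-1)/p)^\beta\to1$, the uniform bound for even exponents completes the proof. ∎
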